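\documentstyle[preprint,aps,prl]{revtex}
\begin{document}
\draft
\title{Critical screening lengths in two dimensions:
Exact sum rules and uniform bounds for a screened Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The screening lengths at which a Coulomb potential, statically screened
by a two-dimensional (2D) electron gas, acquires new bound states are
known numerically to lie close to triangular numbers. This rule is traced
to an identity between Mellin transforms. It is proved to satisfy exact
sum rules, and yet to fail for every angular momentum. The ratio of the
true critical length to the triangular number is shown to lie between
0.96 and 1.08 for all quantum numbers, and between 1 and 1.004 for the
nodeless states with non-zero angular momentum. The apparent degeneracy
is lifted between every pair of adjacent angular momenta.
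\end{abstract}

Screening by free carriers decides which exciton and impurity states
survive in a semiconductor quantum well. Its standard model is the
Thomas-Fermi potential of Stern and Howard \cite{SH}. Portnoi and
Galbraith \cite{PG,PG99} applied the variable-phase method to this
potential and found numerically that the $\nu$-th bound state with
angular momentum $m$ appears when the screening length reaches
\begin{equation}
T_{m,\nu}=\frac{(2m+\nu-1)(2m+\nu)}{2},\qquad m\ge0,\quad \nu\ge1 .
\label{rule}
\end{equation}
They left the derivation of this rule as an open problem.

Tanguy \cite{T1} showed that Eq.~(\ref{rule}) is exact for a different,
rational potential. For the Stern-Howard potential his numerical value
of a semiclassical integral, 3.14057 instead of $\pi$, showed that the
rule cannot hold for $m=0$ and large $\nu$. He also computed variational
upper bounds for the thirty states with $1\le m\le5$ and $\nu\le6$, three
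of which fall below Eq.~(\ref{rule}) \cite{T2}. He conjectured that the
nodeless states with $m\ge2$ appear later than predicted, and suggested
that the degeneracy in $2m+\nu$ might be only approximate. The problem is
reviewed in Ref.~\cite{PP}. To our knowledge no error bound for the rule
has been proved, and the close agreement of the two potentials has been
ascribed only to their common asymptotic behavior.

In this Letter we show that the two potentials are related exactly:
their Mellin transforms have the same modulus. This relation identifies
the part of Eq.~(\ref{rule}) that is exact and proves Tanguy's
conjecture. Together with a variable-phase comparison, it also yields
two-sided bounds on all the critical lengths.

We use excitonic Rydberg units, in which the potential with screening
length $r_s$ is $V_s(\rho)=-(2/\rho)\,p(\rho/r_s)$, where \cite{SH,GR}
\begin{equation}
p(x)=1-xF(x),\qquad
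F(x)=\frac{\pi}{2}[{\bf H}_0(x)-N_0(x)]
=\int_0^\infty\frac{e^{-x\tau}\,d\tau}{\sqrt{1+\tau^2}} .
\label{pot}
\end{equation}
Let $r_{m,\nu}$ be the true critical lengths. We prove that
\begin{equation}
\frac{T_{m,\nu}}{1.04}\le r_{m,\nu}\le1.076\,T_{m,\nu}
\qquad\mbox{for all } m\ge0,\ \nu\ge1,
\label{uniform}
\end{equation}
that the first non-zero critical length in each channel obeys
\begin{equation}
T_{m,1}<r_{m,1}<1.004\,T_{m,1}\quad(m\ge1),\qquad r_{0,2}<T_{0,2}=1,
\label{first}
\end{equation}
and that the following sum rules are exact:
\begin{equation}
\sum_{\nu\ge1}\frac1{r_{m,\nu}}=\frac1m,\qquad
\sum_{\nu\ge1}\frac1{r_{m,\nu}^2}=\sum_{\nu\ge1}\frac1{T_{m,\nu}^2}
\quad(m\ge1),\qquad
\sum_{\nu\ge2}\frac1{r_{0,\nu}}=2 .
\label{sums}
\end{equation}
All three sums have the values that Eq.~(\ref{rule}) would give.

With $x=\rho/r_s=e^s$ and $\lambda=2r_s$, the radial equation at zero
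energy becomes
\begin{equation}
-u''+m^2u=\lambda W(s)u,\qquad W(s)=xp(x),\qquad -\infty<s<\infty .
\label{radial}
\end{equation}
Here $W(s)=e^{-|s|}[1+o(1)]$ as $s\to\pm\infty$. By Sturm's theory,
$\lambda_{m,\nu}=2r_{m,\nu}$ is the value of $\lambda$ for which
Eq.~(\ref{radial}) has a bounded solution with $\nu-1$ nodes.
Equivalently, it is the $\nu$-th min-max value of the quotient
\begin{equation}
\int(u'^2+m^2u^2)\,ds\Big/\int Wu^2\,ds .
\label{quot}
\end{equation}
For $m=0$ constants are admitted, so that $r_{0,1}=0$. Translating $W$
leaves these values unchanged, and increasing $W$ can only lower them.
Tanguy's potential, $p(x)=(1+x)^{-2}$, corresponds to the
P\"oschl-Teller well
\begin{equation}
W_0(s)=\frac{x}{(1+x)^2}=\frac1{4\cosh^2(s/2)},
\end{equation}
whose critical values are exactly $2T_{m,\nu}$ \cite{T1}.

To relate $W$ to $W_0$ we integrate Eq.~(\ref{pot}) by parts:
\begin{equation}
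p(x)=\int_0^\infty\tau j(\tau)e^{-x\tau}d\tau,\qquad
j(\tau)=(1+\tau^2)^{-3/2}.
\label{laplace}
\end{equation}
Put $a(v)=\exp(v-e^v)$ and $b(v)=e^vj(e^v)$. The substitution
$\tau=e^v$ gives
\begin{equation}
W(s)=\int a(s+v)b(v)\,dv,\qquad W_0(s)=\int a(s+v)a(v)\,dv .
\label{corr}
\end{equation}
The Fourier transforms $\hat f(y)=\int f(s)e^{iys}ds$, which are Mellin
transforms in the radial variable, are Euler integrals:
\begin{equation}
\hat a(y)=\Gamma(1+iy),\qquad
\hat b(y)=\pi^{-1/2}\,\Gamma\!\left(\frac{1+iy}2\right)
\Gamma\!\left(1-\frac{iy}2\right).
\end{equation}
The reflection formula gives $|\hat a|^2=|\hat b|^2=\pi y/\sinh\pi y$.
Hence $W_0$ is the autocorrelation of $b$ as well as of $a$, while $W$ is
their cross-correlation. Using the duplication formula we obtain
\begin{equation}
\hat W(y)=\frac{2^{iy}\,\Gamma(1+iy/2)^2}{\cosh(\pi y/2)},\qquad
|\hat W(y)|=\hat W_0(y)=\frac{\pi y}{\sinh\pi y}.
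\label{key}
\end{equation}

Two consequences of Eq.~(\ref{corr}) will be needed. First, $a$ and $b$
are log-concave, and therefore so is $W$ \cite{Ibr}. Being analytic, $W$
rises strictly to a single maximum and then falls strictly. Second,
define the symmetric and antisymmetric parts of $W$ about a center $c$,
\begin{equation}
S(c,t)=\frac{W(c+t)+W(c-t)}2,\qquad A(c,t)=\frac{W(c+t)-W(c-t)}2 .
\end{equation}
The autocorrelation of the difference $a(c+v)-b(v)$ is
$2[W_0(t)-S(c,t)]$. By the Schwarz inequality it is largest in modulus at
$t=0$, so that
\begin{equation}
|S(c,t)-W_0(t)|\le\delta(c)\equiv\frac14-W(c).
\label{second}
\end{equation}
Thus the symmetric part of $W$ differs from $W_0$ only in second order
in the difference between $a$ and $b$.

Our numerical constants come from the series \cite{GR}
\begin{equation}
F(x)=\sum_{k\ge0}(-1)^k\left\{\frac{x^{2k+1}}{[(2k+1)!!]^2}
+(\ell+h_k)\frac{(x/2)^{2k}}{(k!)^2}\right\},\qquad
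\ell=\ln\frac2x-\gamma ,
\label{series}
\end{equation}
where $\gamma$ is Euler's constant, $h_0=0$ and $h_k=1+\dots+1/k$.
The terms with $k\le5$, which can be summed by hand, give
\begin{eqnarray}
&&F(0.3)=1.56507,\qquad F'(0.3)=-2.63182,\qquad F(1)=0.75461,\nonumber\\
&&F(1.3)=0.62174,\qquad F'(1.3)=-0.36446,
\label{values}
\end{eqnarray}
with errors below $10^{-5}$. Write $c_1=\ln1.3$. Since $W=x-x^2F$ and
$dW/ds=x-2x^2F-x^3F'$, we have
\begin{equation}
\delta(0)<0.00462,\qquad 0.00072<\delta(c_1)<0.00076,\qquad
-0.00082<W'(c_1)<0 .
\label{numbers}
\end{equation}

We begin with the sum rules. For $m\ge1$ the numbers
$1/\lambda_{m,\nu}$ are the eigenvalues of the positive Birman-Schwinger
operator \cite{BS}, whose kernel in the Fourier representation is
\begin{equation}
B_m(k,k')=\frac{\hat W(k-k')}{2\pi\sqrt{(k^2+m^2)(k'^2+m^2)}} .
\end{equation}
Its first two traces are
\begin{equation}
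{\rm Tr}\,B_m=\frac{\hat W(0)}{2m},\qquad
{\rm Tr}\,B_m^2=\frac1{2\pi m}\int\frac{|\hat W(y)|^2}{y^2+4m^2}\,dy .
\label{traces}
\end{equation}
The first of these is the identity behind Bargmann's bound \cite{Barg}.
By Eq.~(\ref{key}) both traces are the same for $W$ and $W_0$, which
proves the first two sum rules.

For $m=0$ put $\Phi(s)=\int_{-\infty}^sW$, so that $\Phi(\infty)=1$.
The eigenfunctions with $\nu\ge2$ obey $\int Wu\,ds=0$. Under this
constraint
\[
\int Wu^2ds=\int\!\!\int\Phi(s_<)[1-\Phi(s_>)]\,u'(s)u'(s')\,ds\,ds',
\]
where $s_<$ and $s_>$ are the smaller and the larger of $s,s'$. The
kernel on the right therefore has the eigenvalues $1/\lambda_{0,\nu}$,
$\nu\ge2$. Its trace is
\[
\int\Phi(1-\Phi)\,ds=\frac12\int\!\!\int|s-s'|W(s)W(s')\,ds\,ds' .
\]
This depends only on the autocorrelation of $W$, that is, on
$|\hat W|$. It thus has the same value as for $W_0$, namely
$\sum_{l\ge1}1/[l(l+1)]=1$, and Eq.~(\ref{sums}) is proved.

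The individual critical lengths do depend on the phase of $\hat W$.
To see this we replace a Fourier transform by its modulus, as in the
Fourier rearrangement method \cite{LS}. Let $B_m^0$ be the operator for
$W_0$. Its kernel is strictly positive and equals $|B_m(k,k')|$. If
$\phi$ is the normalized top eigenfunction of $B_m$, then
\begin{equation}
\frac1{2r_{m,1}}=\langle\phi,B_m\phi\rangle
\le\langle|\phi|,B_m^0|\phi|\rangle\le\frac1{2T_{m,1}} .
\label{modulus}
\end{equation}
Suppose that equality holds throughout. Then $|\phi|$ is the top
eigenfunction of $B_m^0$ and is positive almost everywhere. Moreover the
continuous phase factor $f=\hat W/\hat W_0$ satisfies
$f(k-k')=\chi(k)/\chi(k')$ almost everywhere, where $\chi=\phi/|\phi|$.
It follows that $f(y+y')=f(y)f(y')$, so $f(y)=e^{icy}$ and $W$ is a
translate of $W_0$. This is impossible: the common tails force $c=0$,
whereas $W(0)\ne1/4$. Hence $r_{m,1}>T_{m,1}$ for every $m\ge1$.

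For the opposite bound we insert in Eq.~(\ref{quot}) the nodeless
solution for $W_0$, centered at $c_1$, namely
$u=\cosh^{-2m}[(s-c_1)/2]$. Only the symmetric part $S(c_1,t)$
contributes. The mean of $W_0(s-c_1)$ with weight $u^2$ is $m/(4m+1)$, so
Eqs.~(\ref{second},\ref{numbers}) give
\begin{equation}
\frac{r_{m,1}}{T_{m,1}}\le\frac1{1-(4+1/m)\,\delta(c_1)}<1.004 .
\end{equation}

For $m=0$ we take $u=\tanh[(s-c)/2]$ and, following Hersch
\cite{Hersch}, choose $c$ so that $\int Wu\,ds=0$. We have
$\int u'^2ds=2/3$ and $u^2=1-4W_0(s-c)$. Eq.~(\ref{key}) gives
$\int W^2ds=\int W_0^2ds=1/6$. Since $W$ is not a translate of $W_0$,
the Schwarz inequality is strict:
\[
\int Wu^2ds=1-4\int W(s)W_0(s-c)\,ds>\frac13 .
\]
Thus $\lambda_{0,2}<2$, which completes the proof of Eq.~(\ref{first}).

We now turn to Eq.~(\ref{uniform}). The upper bound follows from a
pointwise comparison. Let $\alpha+\beta x$ be the tangent to
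$p(x)^{-1/2}$ at $x=0.3$. From Eq.~(\ref{values}), $\alpha=1.0719$ and
$\beta=1.0036$ to four decimals, so that $\alpha>1$, $\beta>1$ and
$\alpha\beta<1.076$. By Eq.~(\ref{laplace}),
\begin{equation}
p(x)-\frac1{(\alpha+\beta x)^2}
=\int_0^\infty\tau\left[j(\tau)-\beta^{-2}e^{-\alpha\tau/\beta}\right]
e^{-x\tau}d\tau .
\label{descartes}
\end{equation}
The bracket has the sign of $\ln[\beta^2j(\tau)e^{\alpha\tau/\beta}]$.
This function has at most two stationary points and is positive at both
ends of the range, so it changes sign at most twice. By Descartes' rule
for Laplace transforms, the number of positive zeros of the transform,
counted with multiplicity, cannot exceed the number of sign changes of
the integrand \cite{PS}. The double zero at $x=0.3$ is therefore the only
zero. Since Eq.~(\ref{descartes}) is positive at $x=0$, we obtain
\[
W(s)\ge\frac{x}{(\alpha+\beta x)^2}
=\frac{W_0(s-\ln(\alpha/\beta))}{\alpha\beta},
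\]
and hence $r_{m,\nu}\le1.076\,T_{m,\nu}$.

For the lower bound we use a phase function to eliminate the
antisymmetric part of $W$, for all excited states at once. Let $u$ be the
bounded solution at $\lambda=\lambda_{m,\nu}>0$, and put
$Q=\lambda W-m^2$. The Pr\"ufer phase \cite{Pruefer}, defined by
$\cot\theta=u'/u$, obeys
\begin{equation}
\theta'=\cos^2\theta+Q\sin^2\theta=\frac{u'^2+Qu^2}{u'^2+u^2}.
\label{phase}
\end{equation}
The numerator is Sonin's function. It vanishes at $s=\pm\infty$ and has
derivative $\lambda W'u^2$. Because $W$ has a single maximum, it is
positive everywhere. Thus $\theta$ increases strictly from $\theta_0$ to
$\nu\pi-\theta_0$, where $\cot\theta_0=m$ and $0<\theta_0\le\pi/2$.

For $\theta_0<\vartheta\le\nu\pi/2$ we pair the two points $s_\pm$ at
which
\begin{equation}
\theta(s_-)=\vartheta,\qquad\theta(s_+)=\nu\pi-\vartheta ,
\end{equation}
and write $s_\pm=c\pm t$. The half-distance $t$ runs monotonically over
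$[0,\infty)$, so we may regard $c$ and $\vartheta$ as functions of $t$.
Put $P_\pm=\cos^2\vartheta+Q(s_\pm)\sin^2\vartheta>0$. Then
\begin{equation}
-\vartheta'=P_+(1+c')=P_-(1-c'),\qquad
c'=-\frac{2\lambda A(c,t)\sin^2\vartheta}{P_++P_-} .
\label{center}
\end{equation}
In particular $|c'|<1$ and $c'A\le0$. Averaging the two expressions for
$\vartheta'$ gives
\begin{equation}
-\vartheta'=\cos^2\vartheta+(\lambda U-m^2)\sin^2\vartheta,\qquad
0<U(t)\equiv S(c,t)+c'A(c,t)\le S(c,t).
\label{sym}
\end{equation}
In the tails
\[
\frac{u'}{u}=\mp\left\{m-\frac{\lambda e^{-|s|}}{2m+1}[1+o(1)]\right\},
\qquad s\to\pm\infty .
\]
The values of $u'/u$ at $s_+$ and $s_-$ are opposite, so $c(t)\to0$ as
$t\to\infty$.

By Eq.~(\ref{sym}), the function equal to $\vartheta(-s)$ for $s<0$ and
to $\nu\pi-\vartheta(s)$ for $s\ge0$ is the phase of a solution for the
even potential $U(|s|)$. This solution has $\nu-1$ nodes. It is bounded,
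because its logarithmic derivative is $\mp m+O(e^{-|s|})$. Therefore
$\lambda_{m,\nu}$ is also the $\nu$-th critical value for $U$, and it
suffices to prove that $U\le1.04\,W_0$. We do this by showing that
\begin{equation}
0\le c(t)\le c_1\quad\mbox{for all }t\ge0,\qquad\quad
S(c,t)\le1.04\,W_0(t)\quad\mbox{for }0\le c\le c_1 .
\label{two}
\end{equation}

To locate the center we factorize Eq.~(\ref{key}). The function
$\kappa(v)=e^{2v}K_0(e^v)$, where $K_0$ is the modified Bessel function,
has the transform $2^{iy}\Gamma(1+iy/2)^2$ \cite{GR}. Hence $W$ is the
convolution of $\kappa$ with $1/(\pi\cosh s)$, and
\begin{equation}
A(c,t)=\frac{\sinh t}{\pi}\int_0^\infty
\frac{[\kappa(c+v)-\kappa(c-v)]\sinh v}{\cosh^2t+\sinh^2v}\,dv .
\label{odd}
\end{equation}
Let $\psi(v)=-d\ln K_0(e^v)/dv$. Bessel's equation gives
$\psi'=\psi^2-e^{2v}$, and $K_1>K_0$ gives $\psi>e^v$. At a zero of
$\psi''$ we would have $\psi\psi'=e^{2v}$, and so
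$\psi'''=2\psi'^2-4e^{2v}<0$. Thus if $\psi''\le0$ at some point, $\psi$
is concave from there on, which contradicts $\psi>e^v$. It follows that
$\psi$ is convex.

The function $\ln[\kappa(c+v)/\kappa(c-v)]$ has derivative
$4-\psi(c+v)-\psi(c-v)$ and is therefore concave for $v>0$. It vanishes
at $v=0$ and tends to $-\infty$. So there is a $v_0\ge0$ such that the
bracket in Eq.~(\ref{odd}) is positive for $0<v<v_0$ and negative for
$v>v_0$. The factor $(\cosh^2t+\sinh^2v_0)/(\cosh^2t+\sinh^2v)$
decreases with $t$ in the first range and increases in the second.
Consequently
\[
J(t)=(\cosh^2t+\sinh^2v_0)\,A(c,t)/\sinh t
\]
is strictly decreasing, with $J(0^+)=W'(c)\cosh^2v_0$.

For $c=0$ we have $A=o(e^{-t})$, so $J(\infty)=0$. This gives $A(0,t)>0$
for all $t>0$, and also $W'(0)>0$. For $c=c_1$ we have $J(0^+)<0$ by
Eq.~(\ref{numbers}), so $A(c_1,t)<0$. By log-concavity the ratio
$W(c+t)/W(c-t)$ does not increase with $c$. Thus $A>0$ for all $c\le0$
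and $A<0$ for all $c\ge c_1$. Now $c'A\le0$, so a center lying outside
$[0,c_1]$ can never move back towards this interval as $t$ increases.
Since $c(t)\to0$, the first part of Eq.~(\ref{two}) follows.

For the second part put $\xi=e^{-t}$ and $g=e^c$, so that $1\le g\le1.3$.
If $\xi\ge0.16$ then $W_0(t)>0.1189$. Since $W$ has a single maximum,
$\delta(c)\le\max\{\delta(0),\delta(c_1)\}<0.00462$. Eq.~(\ref{second})
then gives $S<1.04\,W_0$.

If $\xi\le0.16$ we estimate the two tails separately. For $x\le0.21$ the
two alternating series in Eq.~(\ref{series}) give
\[
F(x)\ge\ell+x-(\ell+1)x^2/4-x^3/9\ge\ell+0.85x\ge3-5.8x .
\]
In the last step $\ell$ was replaced by its tangent at $x=0.15$, where
$\ell>2.013$. Hence
\begin{equation}
W(c-t)\le g\xi\,(1-3g\xi+5.8g^2\xi^2).
\label{left}
\end{equation}
For the other tail put $\eta=\xi/g\le0.16$ and
$\omega(w)=[1-(1+w)^{-3/2}]/w$. This function is convex and decreasing,
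being equal to $\frac32\int_0^1(1+\sigma w)^{-5/2}d\sigma$.
Eq.~(\ref{laplace}) and Jensen's inequality give
\begin{eqnarray}
W(c+t)&=&\eta\left[1-\eta^2\int_0^\infty\zeta^3e^{-\zeta}
\omega(\eta^2\zeta^2)\,d\zeta\right]\nonumber\\
&\le&\eta\,[1-6\eta^2\omega(20\eta^2)]\le\eta\,(1-5.4\eta^2),
\label{right}
\end{eqnarray}
because $\omega(0.512)>0.9$. In the same range
$2.08(1+\xi)^{-2}\ge2.08-4.16\xi+5.1\xi^2$. Adding
Eqs.~(\ref{left},\ref{right}), we find
\[
\frac2\xi(1.04\,W_0-S)\ge H\equiv2.08-g-g^{-1}+(3g^2-4.16)\,\xi
+(5.1+5.4g^{-3}-5.8g^3)\,\xi^2 .
\]
The function $H$ is concave in $g$, since
\[
g^3\,\partial_g^2H=-2+(6g^3\xi-34.8g^4\xi^2)+64.8\,\xi^2g^{-2}
\le-2+0.26g^2+1.66g^{-2}<0 .
\]
At $g=1$ it equals $0.08-1.16\xi+4.7\xi^2$, which has negative
discriminant. At $g=1.3$ it exceeds $0.01+\xi(0.91-5.2\xi)$, which is
positive for $\xi\le0.16$. Therefore $H>0$. This proves Eq.~(\ref{two}),
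and with it Eq.~(\ref{uniform}).

These results can be used directly for counting. The number of bound
states in channel $m$ lies between the numbers given by Eq.~(\ref{rule})
for the screening lengths $r_s/1.076$ and $1.04\,r_s$. In particular, the
$\nu$-th state can be bound only if
\begin{equation}
\nu<\sqrt{2.08\,r_s+1/4}-2m+1/2 .
\end{equation}
Unlike the Bargmann condition $m\nu<r_s$, this has the correct order of
growth in $r_s$. For the example $r_s=4$, $m=1$ of Ref.~\cite{PG}, our
bounds prove that there is exactly one bound state.

The sum rules also force the error of Eq.~(\ref{rule}) to change sign.
Fix $m\ge1$ and put $d_\nu=r_{m,\nu}^{-1}-T_{m,\nu}^{-1}$ and
$w_\nu=r_{m,\nu}^{-1}+T_{m,\nu}^{-1}$. Then
$\sum d_\nu=\sum d_\nu w_\nu=0$, $d_1<0$, and $w_\nu$ is strictly
decreasing. If $d_\nu$ changed sign only once, a suitable constant $w$
would make $\sum d_\nu(w_\nu-w)$ negative. So there are at least two sign
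changes: in each such channel some excited state appears earlier than
predicted, and a higher one appears later.

The absolute error is unbounded for every fixed $\nu$. Indeed,
Eq.~(\ref{quot}) gives $\lambda_{m,\nu}\ge m^2/\max W$, and trial
functions supported near the maximum show that this is asymptotically
exact as $m\to\infty$. Hence
\begin{equation}
\lim_{m\to\infty}\frac{r_{m,\nu}}{T_{m,\nu}}=\frac1{4\max W}>1.002 .
\end{equation}
The last inequality follows from Eq.~(\ref{numbers}) on bounding $\ln W$
by its tangent at $c_1$, the maximum being in $(0,c_1)$.

Nor can the degeneracy survive with shifted values. Suppose that, for
some $m$, $r_{m,\nu+2}=r_{m+1,\nu}$ for all $\nu$. We subtract the sum
rules for the two channels. For $m=0$ this gives $r_{0,2}=1$. For
$m\ge1$ it fixes the sum and the sum of squares of $1/r_{m,1}$ and
$1/r_{m,2}$ at the values given by Eq.~(\ref{rule}), so that
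$r_{m,1}=T_{m,1}$. Both conclusions contradict Eq.~(\ref{first}). Every
pair of adjacent channels therefore contains a split level. An explicit
example is obtained by combining our $r_{5,1}>55$ with the variational
value $r_{4,3}\le54.9819$ of Ref.~\cite{T2}.

Finally, no other attractive potential can restore the rule. (Trace
formulas were used in a similar way by Engman \cite{Engman} to
characterize the round sphere.) Let $\tilde W\ge0$ be continuous and
integrable, with critical values $2T_{m,\nu}$ for all $m\ge1$ and all
$\nu$. Let $h(y)$ be the squared modulus of its Fourier transform minus
$\hat W_0(y)^2$. This function is even, bounded and continuous. By
Eq.~(\ref{traces}), $\int h(y)(y^2+z^2)^{-1}dy$ vanishes at
$z=2,4,6,\dots$. This integral is analytic for ${\rm Re}\,z>0$ and
bounded for ${\rm Re}\,z\ge1$, and its zeros violate the Blaschke
condition. It therefore vanishes identically, and Stieltjes inversion
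gives $h=0$. The equality case of Eq.~(\ref{modulus}) now shows that
$\tilde W$ is a translate of $W_0$. Up to a dilation, Tanguy's potential
is the only one in this class that obeys Eq.~(\ref{rule}).

In conclusion, the Stern-Howard potential and its solvable counterpart
differ only in the phase of their Mellin transforms. As a result the
Portnoi-Galbraith rule satisfies the sum rules (\ref{sums}) exactly,
although it fails in every channel. Its error is bounded for all quantum
numbers by Eq.~(\ref{uniform}), and is below 0.4\% for the nodeless
states. The constants in Eq.~(\ref{uniform}) are not optimal. For the
thirty states treated in Ref.~\cite{T2} the numerical upper bounds are
tighter than ours, and the lowest of these states suggest true deviations
of a few tenths of a percent. A uniform bound of that size remains to be
proved.

\end{document}
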